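\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\VV{\mathbb{V}}
\def\bS{\mathbb{S}}
\def\one{\mathbf{1}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\Dt{\Delta t}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Kinetic $S$-matrix schemes are uniformly accurate\\ in both the Knudsen and the P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gosse and Vauchelet showed, for three explicit kinetic models and by means of a Hilbert expansion, that an implicit-explicit scheme built on a scattering $S$-matrix relaxes to Il'in's exponential-fitting scheme. We prove this limit for every discrete-velocity model with an irreducible Markov collision matrix and a centered limiting equilibrium. We then show that, on a periodic domain, the scheme converges to the kinetic solution uniformly in both the diffusive parameter $\eps$ and the P\'eclet number $1/\nu$, under a CFL condition which does not involve $\eps$. For solutions without initial layer the error is $O(\eps\Delta x+\Delta x^2/(\nu+\Delta x))$, and this order is attained. For arbitrary smooth initial data the error on the density is $O(\Delta x)$, even inside the initial layer.
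\end{abstract}

\section{Introduction and context}

\subsection{General setting}

The exponential-fitting scheme of Il'in and Scharfetter--Gummel \cite{IL,SG} is the prototype of a uniformly accurate discretization. For stationary drift-diffusion problems with viscosity $\nu$, its error away from boundary layers is of order $\Delta x^2/(\nu+\Delta x)$, see \cite{KT}. It is built on local stationary solutions, and so are the well-balanced kinetic schemes of \cite[Part II]{book}, where those solutions are encoded in a scattering $S$-matrix. Gosse and Vauchelet \cite{GV} linked the two constructions. They computed the $S$-matrices of radiative transfer, of the Othmer--Alt model of chemotaxis and of the Vlasov--Fokker--Planck equation, split off their leading parts, and found that the resulting implicit-explicit (IMEX) schemes relax to Il'in's. Their argument postulates a Hilbert expansion on a fixed grid, and it leaves three questions.
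\begin{enumerate}
\item Does the limit hold for collision operators whose normal modes are not explicit?
\item Is the IMEX scheme stable, and does it converge to the kinetic solution uniformly in $\eps$?
\item Is it uniformly accurate in the P\'eclet number too, as expected in the conclusion of \cite{GV}?
\end{enumerate}
We answer them for the following class of models. Let $v_1,\dots,v_K$ be nonzero velocities, $V=\diag(v_k)$, $\one=(1,\dots,1)^\top$ and $\TT=\RR/\mathbb Z$. The unknown $f(t,x)\in\RR^K$, in which quadrature weights are absorbed, has density $\rho=\one\cdot f$ and solves
\begin{equation}\label{kin}
\eps\,\pa_tf+V\pa_xf=\frac1{\nu\eps}L(x,\eps)f,\qquad x\in\TT,\quad 0<\eps\le\eps_0\le1,\quad 0<\nu\le1 .
\end{equation}
The matrix $L$ is $C^\infty$ on $\TT\times[0,\eps_0]$, and we make two assumptions.
\begin{itemize}
\item[(H1)] Each $L(x,\eps)$ is irreducible, has nonnegative off-diagonal entries, and satisfies $\one^\top L=0$. Its kernel is then spanned by a positive vector $M(x,\eps)$ with $\one\cdot M=1$.
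\item[(H2)] $L(x,0)=L_0$ does not depend on $x$, and its equilibrium $M_0$ satisfies $\one\cdot VM_0=0$.
\end{itemize}
Neither symmetry of the velocities nor detailed balance is required. The diffusive limit of \eqref{kin} is
\begin{equation}\label{dd}
\pa_t\rho+\pa_x(E\rho-\nu D\pa_x\rho)=0,\qquad E(x)=\pa_\eps(\one\cdot VM)|_{\eps=0},\quad D=-\one\cdot VL_0^{-1}VM_0>0,
\end{equation}
where $L_0$ is inverted on $\one^\perp$. The scaling of \cite{GV} is $\nu=1$. Multiplying the field in that scaling by $1/\nu$, and rescaling $t$ and $\eps$, gives \eqref{kin}. Thus $1/\nu$ is the P\'eclet number, and $\nu\to0$ at fixed $\eps$ is the high-field limit.

\subsection{Main result and plan of the paper}

Write $h=\Delta x\le1/2$, with $1/h$ an integer, and $x_j=jh$, $t^n=n\Dt$. If $mq-\nu q'$ is constant on $(0,h)$ and $q$ has end values $q_0,q_1$, that constant is
\begin{equation}\label{ilin}
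\cI(m;q_0,q_1)=m\,\frac{q_0+q_1}2-\nu\,\sigma\Big(\frac{mh}\nu\Big)\frac{q_1-q_0}h,\qquad \sigma(z)=\frac z2\coth\frac z2 .
\end{equation}
The Il'in/Scharfetter--Gummel scheme for \eqref{dd} is therefore
\begin{equation}\label{SG}
\rho_j^{n+1}=\rho_j^n-\frac{\Dt}h\big(\cJ^n_{j+\frac12}-\cJ^n_{j-\frac12}\big),\qquad
\cJ^n_{j+\frac12}=\cI\Big(\frac{E(x_{j+\frac12})}D;D\rho^n_j,D\rho^n_{j+1}\Big).
\end{equation}
Grid functions are measured by $\|f\|^2=h\sum_j|f_j|^2$, and functions of $x$ are identified with their nodal values. Constants $C,c>0$ may depend on $V$, $L$ and the final time $T$, but never on $\eps,\nu,h,\Dt$.

\begin{theorem}\label{main}
Assume (H1)--(H2), and let $f^n$ be given by the IMEX scheme \eqref{imex} of \cite{GV}.
\begin{itemize}
\item[(i)] The $S$-matrix has a leading part $S^0$, which depends only on $V$ and $L_0$, such that
$$|S-S^0|\le C\eps\,\frac{\nu+h}{\nu\eps+h}.$$
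The scheme is well defined, conservative and well-balanced. Fix $\nu,h,\Dt$, any $f^0$ and $n\ge1$. As $\eps\to0$, one has $f^n=\rho^nM_0+O(\eps)$, and \eqref{SG} holds up to $O(\eps)$.
\end{itemize}
Moreover, there is $c_0\in(0,1]$ such that the following holds for $t^n\le T$ under the condition
\begin{equation}\label{cfl}
\Dt\le c_0\,\frac{h^2}{\nu+h}.
\end{equation}
\begin{itemize}
\item[(ii)] $\|f^n\|\le C\|f^0\|$. If $L_{ki}>0$ whenever $v_kv_i<0$, the scheme also preserves nonnegativity.
\item[(iii)] If $f$ is a smooth solution of \eqref{kin} and $f^0=f(0)$, then
\begin{equation}\label{sharp}
\boxed{\ \|f^n-f(t^n)\|\le C\,\|f\|_{C^5([0,T]\times\TT)}\Big(\eps h+\frac{h^2}{\nu+h}\Big).\ }
\end{equation}
This order is attained by a two-stream model.
\item[(iv)] For an arbitrary smooth initial datum $f(0)=f^0$, with $C$ depending also on a bound for finitely many of its derivatives,
$$
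\|\rho^n-\rho(t^n)\|\le Ch,\qquad
\|f^n-f(t^n)\|\le Ch+\frac{Ch}{h+\nu\eps}\exp\Big(-\frac{c\,t^n}{\eps(h+\nu\eps)+\Dt}\Big).
$$
\end{itemize}
\end{theorem}

The $C^5$ norm in \eqref{sharp} is bounded uniformly in $\eps,\nu$ for every solution with smooth data, once its initial layer is over (Lemma \ref{reg}). For radiative transfer and chemotaxis, the theorem applies to the very schemes of \cite{GV}. For Vlasov--Fokker--Planck it applies to the exact $S$-matrix of a conservative discretization in velocity, which dispenses with three of the four conditions that \cite{GV} imposes on the quadrature. It does not cover the $S$-matrix obtained there by collocating a truncated Hermite expansion.

Uniform stability of well-balanced schemes in the diffusive scaling goes back to Gosse and Toscani \cite{GT1,GT2}. Formal limits of related schemes were derived in \cite{ET}, and \cite{BGV} extends the approach of \cite{GV} to models with damping. For \emph{stationary} transport, uniform convergence is known for the discrete-ordinate method \cite{GJL} and for a scheme built on exact local solutions \cite{JTH}. The closest time-dependent estimate that we know is due to Liu and Mieussens \cite{LM}. It reads $O((1+\eps^2)\Dt+h^2+\eps h)$ and concerns a micro-macro scheme, with continuous velocities and a milder CFL condition in the kinetic regime, but with no drift and no initial layer. See also \cite{JLQX}, and \cite{BHR,DHS} for rigorous diffusive limits of other schemes. We are not aware of an earlier kinetic error bound which is uniform in both $\eps$ and $\nu$.

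The scheme and the strategy are described in \S\ref{s2}. Statements (i)--(iv) are proved, in this order, in \S\S\ref{s3}--\ref{s6}. Examples, among them the one showing optimality, are given in \S\ref{s7}. Two lemmas on the continuous equation are proved in the Appendix.

\begin{remark}[Notations]
We set $\VV=\diag(|v_k|)$ and
$$
\lambda=\nu\eps,\qquad \ell=\frac h\lambda,\qquad \tau=\frac{\Dt}{\eps h},\qquad
\beta=\frac{\eps(\nu+h)}{\lambda+h}\in[\eps,1],\qquad \delta=\eps h+\frac{h^2}{\nu+h}.
$$
Condition \eqref{cfl} is equivalent to $\tau\beta\le c_0h/(h+\lambda)$. By (H2), all $x$-derivatives of $L$ and $M$ are $O(\eps)$, and the $v_k$ take both signs. Quotients of vectors are taken entrywise, and $\osc u=\max u_k-\min u_k$.
\end{remark}

\section{The scheme, and a strategy for proving Theorem \ref{main}}\label{s2}

\subsection{Stationary solutions in one cell}

Freeze $L=L(x,\eps)$. By irreducibility and compactness, the dissipation
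$$
\cD(g)=-\sum_k\frac{(Lg)_kg_k}{M_k}=\frac12\sum_{k,i}L_{ki}M_i\Big(\frac{g_k}{M_k}-\frac{g_i}{M_i}\Big)^2
$$
is uniformly comparable to $|Lg|^2$ and to $\osc(g/M)^2$. Any solution of
\begin{equation}\label{stat}
\lambda V\Phi'=L\Phi\quad\mbox{on }(0,h)
\end{equation}
has a constant flux $\one\cdot V\Phi$ and satisfies
\begin{equation}\label{ent}
\lambda\Big(\sum_kv_k\Phi_k^2/M_k\Big)'=-2\cD(\Phi).
\end{equation}
Its incoming value $\Phi^{\rm in}_k$ is $\Phi_k(0)$ if $v_k>0$ and $\Phi_k(h)$ if $v_k<0$. Its outgoing value $\Phi^{\rm out}_k$ is the one at the opposite end.

\begin{lemma}\label{slab}
Equation \eqref{stat} has a unique solution for each $\Phi^{\rm in}$. The matrix $S=S(x)$ defined by $\Phi^{\rm out}=S\Phi^{\rm in}$ is nonnegative and satisfies
$$SM=M,\qquad \one^\top\VV S=\one^\top\VV,\qquad S_{ki}\ge cL_{ki}\min(1,\ell)\ \mbox{ if }v_kv_i<0 .$$
In particular $|S|\le C$.
\end{lemma}
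\begin{proof}
Let $0\le\Phi^{\rm in}\le aM$ for some $a>0$. Starting from $\Phi^{(0)}=0$, solve
$$\lambda v_k\pa_x\Phi_k^{(n+1)}-L_{kk}\Phi_k^{(n+1)}=\sum_{i\ne k}L_{ki}\Phi_i^{(n)}$$
with these incoming values. The iterates increase and stay below $aM$, so they converge to a nonnegative solution. The linear map $\Phi(0)\mapsto\Phi^{\rm in}$ of $\RR^K$ is thus onto, hence bijective. The two identities hold because $M$ solves \eqref{stat} and the flux is constant. The second iterate gives $S_{ki}\ge L_{ki}|v_k|^{-1}\int_0^\ell e^{-Cs}ds$ when $v_kv_i<0$.
\end{proof}

The next lemma replaces the explicit eigenfunctions of \cite{GV}. It is proved in Appendix \ref{A}.

\begin{lemma}\label{normal}
There are a scalar $m$, an invertible matrix $W$ and square matrices $A_\pm$ (possibly of size zero), all smooth in $(x,\eps)$, such that in the variables $W\Phi=(J,q,y_-,y_+)$ equation \eqref{stat} becomes
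\begin{equation}\label{nf}
J'=0,\qquad \lambda q'=\eps mq-J,\qquad \lambda y_\pm'=A_\pm y_\pm .
\end{equation}
Here $J=\one\cdot V\Phi$, and $\pm y\cdot A_\pm y\ge c|y|^2$ for all $y$. At $\eps=0$ the matrices $W=W_0$ and $A_\pm$ do not depend on $x$, and $m=E/D$, $W_0M_0=(0,D,0,0)$.
\end{lemma}

Comparing with \eqref{ilin}, we find that the mass flux is an Il'in flux for \emph{every} $\eps$, and not only in the limit:
\begin{equation}\label{exact}
\boxed{\ J=\eps\,\cI\big(m;q(0),q(h)\big).\ }
\end{equation}

\subsection{Construction of the scheme}

We recall the three steps of \cite{GV}.
\begin{itemize}
\item {\bf 1st step. Scattering.} Given a grid function $f$, let $\Phi$ solve \eqref{stat} in each cell $(x_j,x_{j+1})$, with $L$ frozen at $x_{j+\frac12}$ and with incoming values taken from $f$. Thus $f_{j,k}=\Phi_k(x_j\pm0)$ for $\pm v_k>0$. The other trace of $\Phi_k$ at $x_j$ is denoted by $\bar f_{j,k}$. We write $\bar f=\bS f$, where $\bS$ is assembled from the matrices $S(x_{j+\frac12})$.
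\item {\bf 2nd step. Well-balanced operator.} With $[\,\cdot\,]_j$ the jump at $x_j$, put
\begin{equation}\label{Q}
(Qf)_j=\VV(f_j-\bar f_j)=V[\Phi]_j .
\end{equation}
\item {\bf 3rd step. IMEX splitting.} The limit $S^0$ of $S$ as $\eps\to0$ couples only velocities of opposite signs (Proposition \ref{decomp}), so it acts node by node. It is treated implicitly, and $S-S^0$ explicitly:
$$f_j^{n+1}+\tau\VV(f_j^{n+1}-S^0f_j^{n+1})=f_j^n+\tau\VV(\bar f^n_j-S^0f_j^n).$$
With $N=\VV(I-S^0)$, this is
\begin{equation}\label{imex}
\boxed{\ (I+\tau N)(f^{n+1}-f^n)+\tau Qf^n=0.\ }
\end{equation}
\end{itemize}
We write $f^{n+1}=\cP f^n$. Any sequence of grid functions $F^n$ satisfies
\begin{equation}\label{duh}
F^n-\cP^nF^0=\Dt\sum_{i<n}\cP^{n-1-i}(I+\tau N)^{-1}r^i,\qquad
r^i=(I+\tau N)\frac{F^{i+1}-F^i}{\Dt}+\frac{QF^i}{\eps h}.
\end{equation}

\subsection{Strategy of the proof}

When $h\gg\lambda$, the defect $r^i$ of the exact solution need not be small, so consistency has to be restored by a corrector. By \eqref{Q}, the scheme is the kinetic equation with its time derivative concentrated at the nodes. In the variables \eqref{nf}, this concentration perturbs the damped modes $y_\pm$ by $O(\eps h)$, and what remains is a scalar problem governed by \eqref{exact}. Stability comes from the Markov structure of $\bS$. The initial layer is handled by freezing $x$ in the scheme.

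\section{Il'in's scheme as the diffusive limit of any model}\label{s3}

\subsection{Decomposition of the scattering matrix}

\begin{proposition}\label{decomp}
There is a nonnegative matrix $S^0$, depending only on $V,L_0$, with $S^0_{ki}=0$ when $v_kv_i>0$, such that
\begin{equation}\label{Sest}
|S(x)-S^0|\le C\beta,\qquad |S(x)-S(x')|\le C\eps\min(1,\ell)\,|x-x'| .
\end{equation}
One has $\one^\top N=0$ and $\ker N=\RR M_0$. The matrix $(I+\tau N)^{-1}$ is nonnegative with unit column sums, and
\begin{equation}\label{res}
|(I+\tau N)^{-1}-M_0\one^\top|\le C/(1+\tau).
\end{equation}
Finally, for $\ell\le1$,
\begin{equation}\label{thin}
\VV(S-I)=\ell L+\ell^2R(x),\qquad \one^\top R=0,\qquad \|R\|_{C^1}\le C .
\end{equation}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item Let $Z_-=\{g:W_0g=(0,*,*,0)\}$ and $Z_+=\{g:W_0g=(0,*,0,*)\}$. Take $\ell\ge1$ and a solution of \eqref{stat} with $|\Phi^{\rm in}|\le1$. Its traces are bounded. As $\sigma(z)\le1+|z|/2$, formula \eqref{exact} gives $|J|\le C(\eps+1/\ell)$. By \eqref{nf}, $|y_+(0)|+|y_-(h)|\le Ce^{-c\ell}$. Since $W=W_0+O(\eps)$, we get
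\begin{equation}\label{dist}
{\rm dist}(\Phi(0),Z_-)+{\rm dist}(\Phi(h),Z_+)\le C(\eps+1/\ell)\le C\beta .
\end{equation}

\item The map $Z_-\ni g\mapsto(g_k)_{v_k>0}$ is bijective. It is onto by \eqref{dist}, because $\Phi^{\rm in}$ is arbitrary and $\eps+1/\ell$ can be made as small as we like. Suppose that it sends $g$ to $0$. The vector $g(s)=e^{sV^{-1}L_0}g$ tends to a multiple of $M_0$ as $s\to+\infty$, so $\sum_kv_kg_k(s)^2/M_{0,k}$ tends to $0$. This sum is nonincreasing by \eqref{ent}, and it would be negative at $s=0$ if $g\ne0$. Hence $g=0$.

In the same way, $Z_+$ is a graph over the entries with $v_k<0$. Let $S^0$ be the matrix whose two off-diagonal blocks describe these graphs. Thus $g\in Z_\pm$ if and only if $(S^0g)_k=g_k$ for all $k$ with $\pm v_k>0$. Now \eqref{dist} yields $|\Phi^{\rm out}-S^0\Phi^{\rm in}|\le C\beta$. For $\ell\le1$ the same bound is trivial, because $\beta\ge1/2$.

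\item Letting $\eps\to0$ in Lemma \ref{slab} gives $S^0\ge0$ and $\one^\top N=0$. So $-N$ is a Markov generator, and $(I+\tau N)^{-1}$ is nonnegative with unit column sums. By step 2, $\ker N=Z_-\cap Z_+=\RR M_0$. Hence $N$ is invertible on $\one^\perp$, and \eqref{res} follows.

\item For $\ell\le1$, the matrix $S$ is a smooth function of $(x,\eps,\ell)\in\TT\times[0,\eps_0]\times[0,1]$. It equals $I$ at $\ell=0$ and does not depend on $x$ at $\eps=0$. Expanding $\Phi(h)=e^{\ell V^{-1}L}\Phi(0)$ gives \eqref{thin} and the second bound in \eqref{Sest}.

For $\ell\ge1$, compare the solution $\Phi$ of step 1 with the solution for $L(x')$ that has the same values of $q(0),q(h),y_-(0),y_+(h)$. The quantities $W$, $A_\pm$ and $\eps m$ change by $O(\eps|x-x'|)$. So does $J$, by \eqref{exact} and $|\sigma'|\le1/2$. So do $e^{\mp\ell A_\pm}$, by Duhamel's formula and $\ell e^{-c\ell}\le C$. All traces therefore change by $O(\eps|x-x'|)$. Since $|S(x')|\le C$, this proves \eqref{Sest}.\qedhere
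\end{enumerate}
\end{proof}

\subsection{The macroscopic scheme}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{Q}, the fixed points of \eqref{imex} are the nodal values of the continuous, cellwise stationary solutions. This is the well-balanced property. Summing \eqref{imex} over velocities and using \eqref{exact}, we obtain the conservation law in \eqref{SG} with the flux
$$\cJ^n_{j+\frac12}=\cI\big(m(x_{j+\frac12},\eps);\,q^n(x_j+0),\,q^n(x_{j+1}-0)\big).$$
Fix $\nu,h,\Dt$. Then $\beta=O(\eps)$, so $\tau(Q-N)$ is bounded, and \eqref{res} gives
$$f^{n+1}=\big(M_0\one^\top+O(\eps)\big)\big(f^n-\tau(Q-N)f^n\big).$$
Each $f^n$ is thus bounded, and $f^n_j=\rho^n_jM_0+O(\eps)$ for $n\ge1$. It follows that $\bar f^n_j=S^0f_j^n+O(\eps)=\rho_j^nM_0+O(\eps)$. By Lemma \ref{normal}, $q^n(x_j\pm0)=D\rho^n_j+O(\eps)$ and $m=E/D+O(\eps)$, which concludes the proof.
\end{proof}

This argument is local in space and time. It holds equally on $\RR$, and when $L$ changes from one time step to the next.

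\section{Uniform stability of the IMEX scheme}\label{s4}

\subsection{An energy inequality}

Denote the pairs $(j,k)$ by $p$, with $v_p=v_k$. Let $w_p=M_k(x_j+\frac h2{\rm sgn}\,v_k,\eps)$ be the equilibrium of the cell which $f_p$ enters. Then $\bar w=\bS w$ is the equilibrium of the opposite cell, so $\bar w-w=O(\eps h)$. Set $u=f/w$ and
$$
\langle f,g\rangle=h\sum_p\frac{f_pg_p}{w_p},\qquad b_{pp'}=|v_p|\,\bS_{pp'}w_{p'},\qquad \cE(f)=h\sum_{p,p'}b_{pp'}(u_p-u_{p'})^2 .
$$
The associated norm $\|\cdot\|_w$ is uniformly equivalent to $\|\cdot\|$. As in \cite{LM}, we shall balance the explicit part of the scheme against the time increment and the dissipation.

\begin{proposition}\label{energy}
We have
\begin{equation}\label{coer}
\cE(f)\ge c\,\frac h{h+\lambda}\;h\sum_j(\osc u_j)^2 .
\end{equation}
If $c_0$ is small enough, \eqref{cfl} implies
\begin{equation}\label{en}
(1-C\Dt)\|f^{n+1}\|_w^2+\frac\tau2\,\cE(f^{n+1})\le\|f^n\|_w^2 .
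\end{equation}
The term $C\Dt$ is absent when $L$ does not depend on $x$.
\end{proposition}
\begin{proof}
\begin{enumerate}
\item By Lemma \ref{slab}, $\sum_pb_{pp'}=|v_{p'}|w_{p'}$ and $\sum_{p'}b_{pp'}=|v_p|\bar w_p$. Expanding the squares gives
\begin{equation}\label{QE}
2\langle Qf,f\rangle=\cE(f)+h\sum_p|v_p|(w_p-\bar w_p)u_p^2\ge\cE(f)-C\eps h\|f\|_w^2 .
\end{equation}
With $\bar u=\bar f/\bar w$, it also gives
$$
\cE(f)=h\sum_p|v_p|\bar w_p(u_p-\bar u_p)^2+h\sum_p|v_p|(w_pu_p^2-\bar w_p\bar u_p^2).
$$
By \eqref{ent}, the last term equals $\frac{2h}\lambda\int_\TT\cD(\Phi)\,dx$.

\item Inside a cell, $z=L\Phi$ solves $\lambda z'=LV^{-1}z$. Hence $|z|\ge c|z(x_j+0)|$ on an interval of length $\min(h,\lambda)$, and
$$\frac1\lambda\int_{x_j}^{x_{j+1}}\cD(\Phi)\,dx\ge c\min(1,\ell)\,\osc\Big(\frac{\Phi(x_j+0)}{M(x_{j+\frac12},\eps)}\Big)^2 .$$
The entries of the last quotient are $u_{j,k}$ for $v_k>0$ and $\bar u_{j,k}$ for $v_k<0$. As $\cE$ also controls $u-\bar u$, we obtain \eqref{coer}.

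\item Put $f=f^{n+1}$ and $g=f^{n+1}-f^n$. The scheme reads $g+\tau Qf=\tau(Q-N)g$, whence
\begin{equation}\label{id}
\|f\|_w^2-\|f^n\|_w^2+\|g\|_w^2+2\tau\langle Qf,f\rangle=2\tau\langle(Q-N)g,f\rangle .
\end{equation}
Both $\bS$ and $S^0$ conserve the flux, so
$$\langle(Q-N)g,f\rangle=h\sum_{p'}g_{p'}\sum_p|v_p|(S^0-\bS)_{pp'}(u_p-u_{p'}).$$
Let $p'$ be at node $j$. By \eqref{Sest}, the terms of the inner sum with $p$ at the same node contribute at most $C\beta\osc u_j$. For the other terms, $S^0_{pp'}=0$ and $0\le\bS_{pp'}\le C\beta$, so they contribute at most $C\big(\beta\sum_pb_{pp'}(u_p-u_{p'})^2\big)^{1/2}$. From \eqref{coer} and $\beta\le1$ we deduce
$$\langle(Q-N)g,f\rangle^2\le C\beta\,\frac{h+\lambda}h\,\|g\|_w^2\,\cE(f).$$
Under \eqref{cfl}, the right side of \eqref{id} is thus at most $\|g\|_w^2+Cc_0\tau\cE(f)$. We conclude by \eqref{QE}. When $L$ does not depend on $x$, we have $\bar w=w$ there.\qedhere
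\end{enumerate}
\end{proof}

\subsection{Stability and nonnegativity}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Stability follows from \eqref{en}. For nonnegativity, let $\bS_j$ be the diagonal block of $\bS$ at node $j$. The neighbouring nodes contribute to $f_j^{n+1}$ through nonnegative matrices. The vector $f^n_j$ contributes through
$$(I+\tau N)^{-1}\big(I+\tau\VV(\bS_j-S^0)\big)=\big(I+\tau(I+\tau N)^{-1}\VV B_j\big)(I+\tau\VV)^{-1},$$
where $B_j=\bS_j+\tau(\bS_j-S^0)\VV$. This identity is checked by clearing both inverses. The entries of $B_j$ vanish when $v_kv_i>0$. By Lemma \ref{slab} and \eqref{Sest}, the others are at least $c\min(1,\ell)-C\tau\beta\ge(c-Cc_0)\min(1,\ell)$, which is positive for small $c_0$.
\end{proof}

\begin{remark}
The order of \eqref{cfl} cannot be relaxed. For constant $E\ne0$, the limit scheme \eqref{SG} multiplies $(-1)^j$ by $1-4\nu D\sigma\Dt/h^2$, where $\nu D\sigma=\nu D\sigma(Eh/\nu D)$ is comparable to $\nu+h$.
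\end{remark}

\section{Uniform accuracy with respect to $\eps$ and $\nu$}\label{s5}

\subsection{A stationary corrector}

\begin{lemma}\label{corr}
Consider triples of functions $f,g,\gamma:\TT\to\RR^K$ with
$$Vf'-\lambda^{-1}Lf=\eps g,\qquad \one\cdot\gamma=0 .$$
There is a grid function $F$, depending linearly on the triple, with the following property. If $\|f\|_{C^4}+\|g\|_{C^3}+\frac{\nu+h}h\|\gamma\|_{C^1}\le1$, then, uniformly in $j$,
$$F_j=f(x_j)+O(\eps h),\qquad \frac{(QF)_j}{\eps h}=g(x_j)+\gamma(x_j)+O(\delta).$$
\end{lemma}
\begin{proof}
Let $A=WV^{-1}LW^{-1}$ be the block matrix of \eqref{nf}, and let $A^h$ be $A$ frozen at cell midpoints. The function $y=Wf=(J,q,y_-,y_+)$ solves
$$y'=\lambda^{-1}Ay+\eps G,\qquad G=\eps^{-1}W'f+WV^{-1}g,\qquad \|G\|_{C^3}\le C .$$
Set $\Gamma=WV^{-1}\gamma$. Its first entry is $\Gamma_1=\one\cdot\gamma=0$. We shall build a periodic function $Y=(J^h,q^h,Y_-,Y_+)$, solving $\lambda Y'=A^hY$ in each cell, with
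\begin{equation}\label{goal}
Y(x_j\pm0)=y(x_j)+O(\eps h),\qquad [Y]_j=\eps h\big((G+\Gamma)(x_j)+O(\delta)\big).
\end{equation}
\begin{enumerate}
\item {\it Damped modes.} Let $\kappa$ be $h$ times the sum of the Dirac masses at the nodes. Write $\kappa=1+b'$, with $b$ periodic and $|b|\le h/2$. Let $Y_-$ be the periodic solution of
$$Y_-'=\lambda^{-1}A_-^hY_-+\eps\kappa(G_-+\Gamma_-).$$
It exists and is unique, since the forward propagator is bounded by $e^{-c(x-x')/\lambda}$. Its jumps are those required in \eqref{goal}. The function $z=Y_--y_--\eps bG_-$ satisfies
$$z'-\lambda^{-1}A_-^hz=\lambda^{-1}\big((A_-^h-A_-)y_-+\eps bA_-^hG_-\big)-\eps bG_-'+\eps\kappa\Gamma_- .$$
Apart from its last term, the right side is $O(\eps h/\lambda)$, and so contributes $O(\eps h)$ to $z$. The last term contributes at most $C\eps h\|\gamma\|_\infty\sum_{i\ge0}e^{-ci\ell}\le C\eps(h+\lambda)\|\gamma\|_\infty\le C\eps h$. The block $Y_+$ is treated in the same way, with $x$ reversed.

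\item {\it Diffusion modes.} Define $q^\pm=q\pm\frac{\eps h}2(G_2+\Gamma_2)$ and prescribe $q^h(x_j\pm0)=q^\pm(x_j)$. Then \eqref{goal} holds for $q^h$. By \eqref{exact}, the value of $J^h$ on $(x_j,x_{j+1})$ is $\eps\cJ(x_{j+\frac12})$, where
$$\cJ(x)=\cI\big(m(x);\,q^+(x-\tfrac h2),\,q^-(x+\tfrac h2)\big).$$
Since $0\le\sigma(z)-1\le Cz^2/(1+|z|)$ and $|\sigma'(z)|\le C|z|/(1+|z|)$, the function $\sigma_h(x)=\sigma(m(x)h/\nu)$ satisfies
$$\|\nu(\sigma_h-1)\|_{C^1}\le C\frac{h^2}{\nu+h},\qquad\|\nu\sigma_h\|_{C^1}\le C(\nu+h).$$
This holds even if $m$ vanishes somewhere. The terms of $\cJ$ which contain $\Gamma$ are therefore $O(\eps(\nu+h)\|\gamma\|_{C^1})=O(\eps h)$ in $C^1$. In the remaining terms, the average and the difference quotient of \eqref{ilin} equal $q$ and $q'-\eps G_2$, up to $O(h^2)$ in $C^1$. The exact equation for $q$ is $J/\eps=mq-\nu(q'-\eps G_2)$. Consequently
$$\cJ=J/\eps-\nu(\sigma_h-1)(q'-\eps G_2)+O(\eps h+h^2)=J/\eps+O(\delta)\quad\mbox{in }C^1 .$$
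As $(J/\eps)'=G_1$ and $\delta\le2h$, we get $J^h(x_j\pm0)=J(x_j)+O(\eps h)$ and
$$[J^h]_j=\eps\int_{x_j-h/2}^{x_j+h/2}\cJ'\,dx=\eps h\big(G_1(x_j)+O(\delta)\big).$$
This completes \eqref{goal}.

\item {\it Return to the kinetic variables.} Let $U=W^{-1}$, and put $\Phi=U(x_{j+\frac12})Y$ on $(x_j,x_{j+1})$. This function is cellwise stationary. Let $F$ consist of its incoming values, so that $F_j=f(x_j)+O(\eps h)$. With $U_\pm=U(x_j\pm\frac h2)$,
$$[\Phi]_j=\frac{U_++U_-}2[Y]_j+(U_+-U_-)\frac{Y(x_j+0)+Y(x_j-0)}2 .$$
All derivatives of $U$ are $O(\eps)$. By \eqref{goal}, the right side is the value at $x_j$ of $\eps hU(G+\Gamma)+hU'y+O(\eps h\delta)$. Since $U'y=-UW'f$, this equals $\eps hV^{-1}(g+\gamma)+O(\eps h\delta)$, and \eqref{Q} ends the proof.\qedhere
\end{enumerate}
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of \eqref{sharp}]
Normalize $\|f\|_{C^5}=1$. For $i=1,2$, the solution $\phi=\pa_t^if$ of \eqref{kin} satisfies
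$$L_0\phi=\lambda(\eps\pa_t\phi+V\pa_x\phi)-(L-L_0)\phi=O(\eps)\quad\mbox{in }C^1(\TT).$$
As $\ker N=\ker L_0$, we deduce from \eqref{cfl} that
\begin{equation}\label{gam}
\|\tau N\pa_t^if\|_{C^1(\TT)}\le C\tau\eps\le C\frac h{\nu+h},\qquad i=1,2 .
\end{equation}
Lemma \ref{corr} thus applies to the triple $(f,-\pa_tf,-\tau N\pa_tf)$ and to its time derivative. By linearity, it yields a grid function $F(t)$ with
$$F=f+O(\eps h),\qquad \pa_tF=\pa_tf+O(\eps h),\qquad \frac{QF}{\eps h}=-(I+\tau N)\pa_tf+O(\delta).$$
The defect of $F^n=F(t^n)$ in \eqref{duh} is
$$r^n=(I+\tau N)\Big(\frac{f(t^{n+1})-f(t^n)}{\Dt}-\pa_tf(t^n)+O(\eps h)\Big)+O(\delta).$$
By \eqref{gam} with $i=2$, and because $\tau\eps h=\Dt\le\delta$, we have $r^n=O(\delta)$. The result follows from \eqref{duh}, \eqref{res} and stability.
\end{proof}

\section{Arbitrary initial data and the initial layer}\label{s6}

Let $t_0=\eps\lambda$ be the collision time, and let $t_*=\eps(h+\lambda)+\Dt$. We assume \eqref{cfl} throughout this section. The following lemma is proved in Appendix \ref{B}.

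\begin{lemma}\label{reg}
Let $f$ solve \eqref{kin} with a smooth initial datum. For all $i,r\ge0$, on any bounded time interval,
$$\|\pa_t^if(t)\|_{C^r}\le C\big(1+t_0^{-i}e^{-ct/t_0}\big),\qquad
\|\pa_t^i\rho(t)\|_{C^r}\le C\big(1+\lambda t_0^{-i}e^{-ct/t_0}\big).$$
Here $c$ depends only on the model, $i$ and $r$, while $C$ depends also on the interval and on finitely many derivatives of the datum.
\end{lemma}

\subsection{Discrete relaxation of data with zero density}

\begin{lemma}\label{layer}
Let $d:\TT\to\one^\perp$ satisfy $\|d\|_{W^{1,\infty}}\le1$. There are functions $d^n:\TT\to\one^\perp$ such that, for $t^n\le T$,
$$|d^n|\le Ce^{-ct^n/t_*},\qquad \|\cP^nd-d^n\|\le C(h+\lambda).$$
\end{lemma}
\begin{proof}
Let $Q_x=\VV(I-S(x))$ and $\cP_x=I-\tau(I+\tau N)^{-1}Q_x$. This $K\times K$ matrix is the scheme for the frozen model $L(x,\cdot)$, acting on data independent of $j$. It preserves $\one^\perp$. By \eqref{coer}--\eqref{en}, it divides the squared weighted norm of any element of $\one^\perp$ by at least $1+c\Dt/(\eps(h+\lambda))$. Hence $|\cP_x^n|\le Ce^{-ct^n/t_*}$ on $\one^\perp$.

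The range of $Q_x-Q_{x'}$ lies in $\one^\perp$, so \eqref{Sest} and \eqref{res} give
$$|\cP_x-\cP_{x'}|\le C\min(1,\tau)\min(1,\ell)|x-x'|\le C\frac{\Dt}{t_*}|x-x'| .$$
Put $d^n(x)=\cP_x^nd(x)$. Telescoping $\cP_x^n-\cP_{x'}^n$ and decreasing $c$, we get $\|d^n\|_{W^{1,\infty}}\le Ce^{-ct^n/t_*}$.

Now $(Qd^n)_j$ differs from $Q_{x_j}d^n(x_j)$ in two ways. First, $S$ is evaluated at $x_{j\pm\frac12}$, which costs $O(\eps h)$. Second, the values $d^n(x_{j\pm1})$ enter, but only through entries of $S$ of size $O(\beta)$. Since $\eps\le\beta$,
$$\|d^{n+1}-\cP d^n\|\le C\tau\beta h\,e^{-ct^n/t_*}.$$
By stability, $\|\cP^nd-d^n\|\le C\tau\beta h\,t_*/\Dt=C\big(\eps(\nu+h)+\tau\beta h\big)\le C(\lambda+h)$.
\end{proof}

\subsection{Convergence through the layer}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
\begin{enumerate}
\item {\it Splitting off the layer.} Let $t_1=C_1t_0\log(2/t_0)$, with $C_1$ so large that $t_0^{-7}e^{-ct_1/t_0}\le1$. Then $t_1^3\le Ct_0^2$. By Taylor's formula, $f=f^{\rm s}+\phi$ with
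$$f^{\rm s}(t)=\sum_{i=0}^2\frac{(-t_1)^i}{i!}\pa_t^if(t+t_1),\qquad \phi(t)=-\frac12\int_0^{t_1}s^2\,\pa_t^3f(t+s)\,ds .$$
Both functions solve \eqref{kin}. By Lemma \ref{reg}, $\|f^{\rm s}\|_{C^5}\le C$, so the scheme approximates $f^{\rm s}$ with error $O(\delta)=O(h)$. With $\chi(t)=e^{-ct/t_0}+t_0$, the same lemma gives
\begin{equation}\label{phi}
\|\pa_t^i\phi\|_{C^2}\le Ct_0^{-i}\chi(t),\qquad\|\one\cdot\pa_t^i\phi\|_{C^2}\le C\lambda t_0^{-i}\chi(t),\qquad 0\le i\le2 .
\end{equation}
It suffices to show that $\cP^n\phi(0)-\phi(t^n)$ is the sum of a term of norm $O(h)$ and of an $\one^\perp$-valued term of norm $O(\min(1,\ell)e^{-ct^n/t_*})$.

\item {\it The case $h\ge\lambda$.} By \eqref{phi}, $\phi(0)=d+O(\lambda)$, where $d=(I-M_0\one^\top)\phi(0)$ is $\one^\perp$-valued. Lemma \ref{layer} and stability show that $\cP^n\phi(0)$ has the required form. So has $\phi(t^n)$, by \eqref{phi} and $t_0\le\min(\lambda,t_*)$.

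\item {\it The case $h<\lambda$.} Here \eqref{cfl} gives $\tau\le\ell$ and $\Dt\le\ell^2t_0$, so that $t_0\le t_*\le3t_0$. By \eqref{thin} and Taylor's formula,
$$Q\phi=hV\pa_x\phi-(\ell L+\ell^2R)\phi+O(h\ell\|\phi\|_{C^2}).$$
Write $\psi^n=(\phi(t^{n+1})-\phi(t^n))/\Dt$. The defect of $\phi(t^n)$ in \eqref{duh} is then
$$r^n=\big(\psi^n-\pa_t\phi(t^n)\big)+\tau N\psi^n-\frac\ell{t_0}R\phi(t^n)+O\Big(\frac{\ell\lambda}{t_0}\chi(t^n)\Big).$$
By \eqref{phi} and $\one^\top N=\one^\top R=0$, it has the form
$$r^n=\frac\ell{t_0}\chi(t^n)\big(d_n+O(\lambda)\big),\qquad \one\cdot d_n=0,\quad\|d_n\|_{W^{1,\infty}}\le C .$$
The matrix $(I+\tau N)^{-1}$ preserves this form. We apply Lemma \ref{layer} to each term of \eqref{duh}. Since $\Dt\sum_i\chi(t^i)\le Ct_0$, the remainders add up to $O(\ell\lambda)=O(h)$. The $\one^\perp$-valued terms add up to at most
$$C\frac{\ell\Dt}{t_0}\sum_{i<n}\chi(t^i)e^{-c(t^n-t^i)/t_*}\le C\ell\big(e^{-c't^n/t_*}+t_0\big)$$
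for some $c'>0$. As $\ell t_0=\eps h$, the proof is complete.\qedhere
\end{enumerate}
\end{proof}

\section{Three families of kinetic models}\label{s7}

\subsection{The two-stream model and the optimality of \eqref{sharp}}

Take velocities $\pm1$, $\eps_0=1/2$, and
$$L=\frac12\begin{pmatrix}-1+\eps&1+\eps\\1-\eps&-1-\eps\end{pmatrix}.$$
With $\rho=f^++f^-$ and $J=f^+-f^-$, equation \eqref{kin} becomes
$$\eps\pa_t\rho+\pa_xJ=0,\qquad \eps\pa_tJ+\pa_x\rho=\lambda^{-1}(\eps\rho-J).$$
Here $q=\rho$, $m=1$, and $S^0$ exchanges the two velocities.

\begin{proposition}
There is $c_1>0$ with the following property. If $\eps,\nu,h\le c_1$ and $\Dt\le c_1h^2/(\nu+h)$, some solution with $\|f\|_{C^5([0,1]\times\TT)}\le C$ satisfies $\|\rho^n-\rho(t^n)\|\ge c\,\delta$ for $\frac12\le t^n\le1$.
\end{proposition}
\begin{proof}
The symbol $o(\cdot)$ refers to $c_1\to0$. Note that $h^2$ and $\Dt$ are $o(\delta)$. Let $\xi=2\pi$. There is an exact solution $\rho=e^{i\xi x-\omega t}$, $J=\eps\omega\rho/(i\xi)$, with
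\begin{equation}\label{disp}
\omega(1-\nu\eps^2\omega)=i\xi+\nu\xi^2,\qquad\omega=i\xi+o(1).
\end{equation}
We look for a discrete solution proportional to $(1-\omega_h\Dt)^ne^{i\xi x_j}$. At $n=0$, let its cell fluxes be $\eps e^{i\xi x_{j+1/2}}$, and let the traces of its cell densities at $x_j\pm0$ be $(r\pm d/2)e^{i\xi x_j}$. Put $a=\cos(\xi h/2)$, $s=\frac2h\sin(\xi h/2)$ and $\sigma=\sigma(h/\nu)$. The nodal values of $\rho$ and $J$ then have amplitudes $r+i\eps hs/2$ and $\eps a+d/2$. The two components of \eqref{imex}, and the relation \eqref{exact}, read
$$is=\omega_h\Big(r+\frac{i\eps hs}2\Big),\qquad d=\omega_h(\eps h+2\Dt)\Big(\eps a+\frac d2\Big),\qquad
1=(a-i\nu\sigma s)r+\Big(\frac{\nu\sigma a}h-\frac{ihs}4\Big)d .$$
For $|\omega_h-i\xi|\le1$, the second equation gives $d=O(\eps\delta)$ and $\nu\sigma d/h=\nu\eps^2\omega_h+o(\delta)$. Eliminating $r$ and $d$, we find
$$\omega_h(1-\nu\eps^2\omega_h)=i\xi+\nu\sigma\xi^2-\tfrac12i\xi\eps h\,\omega_h+o(\delta),$$
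with a remainder which is holomorphic in $\omega_h$. By Rouch\'e's theorem there is a root $\omega_h=i\xi+o(1)$. Subtracting \eqref{disp} gives
$$\omega_h-\omega=\xi^2\big(\nu(\sigma-1)+\eps h/2\big)+o(\delta),$$
and the first term is comparable to $\delta$. Once its density is normalized, the discrete mode differs from the exact initial datum by $O(\eps\delta)=o(\delta)$. This difference remains $o(\delta)$ by stability. As $(1-\omega_h\Dt)^n=e^{-\omega_ht^n}+o(\delta)$, the lower bound follows on taking real parts.
\end{proof}

Replacing $V$ by $V/c_1$ and $L(\eps)$ by $c_1^{-3}L(c_1\eps)$ gives a single model for which the lower bound holds for all $\eps,\nu\in(0,1]$ and all small $h$. This includes the scaling $\nu=1$ of \cite{GV}.

\subsection{Radiative transfer and Othmer--Alt chemotaxis}

Let the weights $\omega_k>0$ satisfy $\sum\omega_k=2$ and $\sum\omega_kv_k=0$, and set $f_k=\omega_kf(v_k)$. For a smooth chemical concentration $\psi(x)$ and a smooth response function $\phi$, take
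$$(Lf)_k=\frac{\omega_k}2\sum_iT_if_i-T_kf_k,\qquad T_k=1+\eps\phi(v_k\psi'(x)),$$
with $\eps_0$ such that $T_k>0$. Radiative transfer is the case $\phi=0$. Then $M_k$ is proportional to $\omega_k/T_k$, assumptions (H1)--(H2) hold, and
$$D=\frac12\sum_k\omega_kv_k^2,\qquad E=-\frac12\sum_k\omega_kv_k\phi(v_k\psi').$$
All of Theorem \ref{main} applies, including nonnegativity. With $\nu=1$ and a symmetric quadrature, these are the first two continuous-velocity schemes of \cite{GV}.

\begin{remark}\label{graz}
The constants in Theorem \ref{main} must depend on the velocities. Take $\phi=0$ and $\eps=\nu=1$, and let a pair of opposite velocities $\pm v_1$ tend to $0$, all else being fixed. The matrices $S$, $S^0$ and $(I+\tau N)^{-1}$ are nonnegative and fix $M_0$, so each $f^n$ stays bounded. The first line of \eqref{imex} then gives $f^{n+1}_{j,1}-f^n_{j,1}=O(|v_1|)$, so this entry freezes. For data independent of $x$, however, the exact entry relaxes to equilibrium at rate $1$. The error thus stays of order one, however small $h$ is.
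\end{remark}

\subsection{The Vlasov--Fokker--Planck equation}

Consider the collision operator $\pa_v((v-\eps\mathsf E(x))f+\kappa\pa_vf)$. Take nonzero nodes $v_1<\dots<v_K$ and any positive weights. Let $M_{0,k}$ be proportional to $\omega_ke^{-v_k^2/2\kappa}$, and suppose that $\sum v_kM_{0,k}=0$. In the spirit of the discrete Maxwellians of \cite{BHR}, set $b_0=b_K=0$ and, for $1\le k<K$,
$$b_k=-\frac{e^{\eps\mathsf E(v_k+v_{k+1})/2\kappa}}{v_{k+1}-v_k}\sum_{i\le k}v_iM_{0,i}>0 .$$
The conservative discretization
$$(Lf)_k=b_k(u_{k+1}-u_k)-b_{k-1}(u_k-u_{k-1}),\qquad u_k=\frac{f_k}{M_{0,k}\,e^{\eps\mathsf Ev_k/\kappa}},$$
satisfies (H1)--(H2), and $L_0VM_0=-VM_0$. Therefore $D=\sum v_k^2M_{0,k}$ and $E=\mathsf ED/\kappa$. Under the moment condition $\sum v_k^2M_{0,k}=\kappa$, which is also assumed in \cite{GV}, the limit is exactly the Scharfetter--Gummel scheme with coefficients $\mathsf E$ and $\nu\kappa$. The two linear independence conditions and the discrete orthogonality relations of \cite{GV} are not needed.

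\section{Conclusion and outlook}

The appearance of Il'in's scheme is due to a general fact: the two undamped modes of a Markov kinetic model solve a scalar drift-diffusion equation exactly, whence \eqref{exact}. The same fact lets the kinetic scheme inherit Il'in's uniform accuracy in the P\'eclet number, at the price of one more error term, $\eps\Delta x$, which cannot be removed.

Several cases lie outside our estimates.
\begin{itemize}
\item Statements (ii)--(iv) are proved for periodic problems with steady coefficients. Inflow boundaries, and fields coupled to the density, remain to be treated.
\item By Remark \ref{graz}, a bound which is uniform under refinement of the velocity grid would have to account for the weight of grazing velocities.
\item The collocation $S$-matrix used in \cite{GV} for Vlasov--Fokker--Planck is not known to come from a Markov model, and we make no claim about its stability.
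\end{itemize}

\appendix
\section{Normal modes of a Markov collision matrix}\label{A}

At fixed $(x,\eps)$, the spectral picture below is classical for Markov-modulated fluid queues, see \cite{Rog}. We need it with smooth dependence on the parameters, across the points where the drift vanishes.

\begin{proof}[Proof of Lemma \ref{normal}]
\begin{enumerate}
\item For real $s$, let $\Lambda(s)$ be the Perron--Frobenius eigenvalue of $L-sV$. Let $l(s)>0$ be its left eigenvector, normalized by $l(s)\cdot M=1$. Both are smooth in $(s,x,\eps)$, with $\Lambda(0)=0$ and $l(0)=\one$. Put $a=\one\cdot VM$, and let $z\in\one^\perp$ solve $Lz=(V-a)M$. Differentiating the eigenvalue equation twice gives
$$\Lambda'(0)=-a,\qquad\Lambda''(0)=-2\,\one\cdot Vz=2\cD(z)>0 .$$
In particular $D>0$. The matrix $\diag(l(s))(L-sV-\Lambda(s))\diag(l(s))^{-1}$ again satisfies (H1), so the same computation shows that $\Lambda''(s)>0$ for every $s$.

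Moreover, $\Lambda(s)\ge\max_k(L_{kk}-sv_k)\to+\infty$ as $s\to\pm\infty$. Hence the smooth function $\Lambda(s)/s$ has a positive derivative and exactly one zero $\mu$, which is smooth in $(x,\eps)$. It vanishes at $\eps=0$ by (H2). So $\mu=\eps m$ with $m$ smooth, and the expansion $\Lambda(s)/s=-\eps E+Ds+O(\eps^2+s^2)$ gives $m(x,0)=E/D$.

\item Let $(L-sV)g=0$, with $s\in\mathbb C$ and $g\ne0$, and let $r={\rm Re}\,s$. Then
$$(rv_k-L_{kk})|g_k|\le|sv_k-L_{kk}|\,|g_k|\le\sum_{i\ne k}L_{ki}|g_i| ,$$
and the first inequality is strict if $s\notin\RR$ and $g_k\ne0$. Summing against $l(r)$ gives $\Lambda(r)\ge0$, with strict inequality if $s\notin\RR$. Now $\Lambda<0$ strictly between $0$ and $\mu$. So $0$ and $\mu$ are the only eigenvalues of $V^{-1}L$ in the strip $\min(0,\mu)\le{\rm Re}\,s\le\max(0,\mu)$. Near them, $\det(L-sV)$ is $\Lambda(s)$ times a nonvanishing factor, so their total multiplicity is two.

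\item Set $\theta=\int_0^1l'(t\mu)\,dt$, so that $l(\mu)=\one+\mu\theta$. Then
$$\theta^\top L=\one^\top V+\mu\,\theta^\top V .$$
For $\mu\ne0$ this is the equation $l(\mu)^\top(L-\mu V)=0$. For $\mu=0$ it is the derivative of the eigenvalue equation at $s=0$. It shows that $\theta\ne0$, and since $\theta\cdot M=0$, the vectors $\one$ and $\theta$ are independent. The linear forms $J=\one\cdot V\Phi$ and $q=-\theta\cdot V\Phi$ satisfy the first two equations of \eqref{nf}. They thus span the left spectral subspace of $\{0,\mu\}$.

\item The eigenvalues on either side of the strip define two spectral projectors, which are smooth in $(x,\eps)$. Transporting fixed bases from $\eps=0$, as in \cite[Chap.~II, \S4.2]{Kato}, gives smooth coordinates on the corresponding subspaces which do not depend on $x$ at $\eps=0$. Let $\tilde A_\pm$ be the blocks of $V^{-1}L$ in these coordinates. Put
$$H_\pm=\int_0^\infty e^{\mp t\tilde A_\pm^\top}e^{\mp t\tilde A_\pm}\,dt$$
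and multiply the coordinates by $H_\pm^{1/2}$. The new blocks satisfy $A_\pm+A_\pm^\top=\pm H_\pm^{-1}$, as required.

Finally, at $\eps=0$ the constant solution $M_0$ has $J=0$ and $y_\pm=0$. Its remaining coordinate is $q=-\theta\cdot L_0z=-\one\cdot Vz=D$.\qedhere
\end{enumerate}
\end{proof}

\section{Uniform regularity of kinetic solutions}\label{B}

\begin{proof}[Proof of Lemma \ref{reg}]
\begin{enumerate}
\item {\it Space derivatives.} We use the usual symmetrization of relaxation systems \cite{Yong}. Write $f=\rho M+z=G(x)u$, with $u=(\rho,z)\in\RR\times\one^\perp$. Then
$$\pa_tu+\eps^{-1}G^{-1}VG\,\pa_xu+\eps^{-1}G^{-1}VG'u=t_0^{-1}(0,Lz).$$
The matrix $G^{-1}VG$ is symmetric for the quadratic form $\sum f_k^2/M_k=\rho^2+\sum z_k^2/M_k$, and all $x$-derivatives of $G,M,L$ are $O(\eps)$. Let $e_r$ be the integral over $\TT$ of this form at $\pa_x^ru$. Differentiating $r$ times and integrating by parts gives
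$$e_r'\le C\sum_{i\le r}e_i+t_0^{-1}\Big(-c\|\pa_x^rz\|_{L^2}^2+C\sum_{i<r}\|\pa_x^iz\|_{L^2}^2\Big).$$
In a finite sum $\sum_r\eta^re_r$ with $\eta$ small, the stiff terms have a nonpositive total. Gronwall's lemma then bounds $f$ in every $C^r(\TT)$, which is the case $i=0$.

\item {\it Time derivatives.} Let $O(\cdot)$ refer to every $C^r(\TT)$ norm. Write $X=e^{-ct/t_0}$, where $c$ may decrease from line to line. With $a=\one\cdot VM=O(\eps)$, we have
\begin{align}
\pa_t\rho&=-\eps^{-1}\pa_x(a\rho+\one\cdot Vz),\label{b1}\\
\pa_tz&=t_0^{-1}Lz-\eps^{-1}(I-M\one^\top)V\pa_xf .\label{b2}
\end{align}
By \eqref{kin}, $\pa_t^if(0)=O(t_0^{-i})$ for all $i$. On $\one^\perp$, the semigroup $e^{sL}$ and its $x$-derivatives decay exponentially. Duhamel's formula for \eqref{b2} therefore gives, for any $i$ and any $B\ge1$,
\begin{equation}\label{b3}
\pa_t^if=O(B+t_0^{-i}X)\quad\Longrightarrow\quad\pa_t^iz=O(\lambda B+t_0^{-i}X).
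\end{equation}
Assume that $\pa_t^if=O(1+t_0^{-i}X)$, and use \eqref{b3} with $B=1$. Since $\eps^{-1}=\lambda/t_0$, equations \eqref{b1} and \eqref{b2} give
$$\pa_t^{i+1}\rho=O(1+\lambda t_0^{-i-1}X),\qquad\pa_t^{i+1}z=O(\eps^{-1}+t_0^{-i-1}X).$$
Now \eqref{b3}, with $i+1$ and $B=\eps^{-1}$, improves the second bound to $O(1+t_0^{-i-1}X)$. This closes the induction.\qedhere
\end{enumerate}
\end{proof}

\end{document}
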